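# The logarithmic gap for splittable random fields: sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsirelson proved that the integral of a splittable random field over a box $B\subset\mathbb R^d$ has a sub-Gaussian Laplace transform for $|\lambda|\le c/\log^d|B|$. He asked whether this logarithmic gap is a phenomenon or a drawback of his method. We determine the optimal range for every shape of box: it is $|\lambda|\le c/\prod_k\log(2r_k)$, where the $r_k$ are the side lengths. On this range we prove a two-sided quadratic approximation with an explicit remainder. In every dimension we construct a stationary splittable field whose Laplace transform is infinite beyond a constant multiple of this range. The gap also occurs for bounded fields. Finally, if the leaks have tails $\exp(-cy\log^\beta y)$, the gap is guaranteed to close exactly when $\beta>d$.

## 1. Setting and results

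### Definitions

A *centered random field* on $\mathbb R^d$ is a family of integrable mean-zero random variables $X(B)$, indexed by boxes, which is additive when a box is cut by a coordinate hyperplane. On $\mathbb R^0$ it is a single centered variable.

A *split* of $X$ is a triple $(X^0,X^-,X^+)$ of copies of $X$ on one probability space, with $X^-$ and $X^+$ independent. For $a<r<b$, its *leak* along $\{x_1=r\}$ on the strip $a\le x_1\le b$ is the field on $\mathbb R^{d-1}$ given by
$$Y(B')=X^-([a,r]\times B')+X^+([r,b]\times B')-X^0([a,b]\times B').$$
The other coordinates are treated in the same way.

For $\beta\ge0$ the function $p(y)=y\log^\beta(e+y)$ is convex on $[0,\infty)$. It defines the norm
$$\|Z\|_\beta=\inf\{s>0:\ \mathbb E\exp p(|Z|/s)\le2\}.$$
We write $\|Z\|=\|Z\|_0$, so that $\|Z\|\le\|Z\|_\beta$.

A family of centered fields on $\mathbb R^0$ is *uniformly $\beta$-splittable* if it is bounded in $\|\cdot\|_\beta$. For $d\ge1$ the definition is recursive and has two conditions.

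1. For some box $B_0$, the norms $\|X(B_0+w)\|_\beta$ are bounded over all members $X$ and all $w\in\mathbb R^d$.
2. One can choose a split for each member and each hyperplane $\{x_k=r\}$ so that the resulting leaks, on all strips, form a uniformly $\beta$-splittable family.

For $\beta=0$ this is Tsirelson's *uniform splittability* [II, Definition 1.4]. For a single field we drop the word "uniformly". "Stationary" always includes his measurability condition: the law of $X(B)$ is a Borel function of the side lengths.

A box is *admissible* if its sides $r_1,\dots,r_d$ are all at least $1$. Its volume is $|B|$ and its width is $\min_k r_k$. Put
$$\Lambda_B(\lambda)=\log\mathbb E e^{\lambda X(B)},\qquad L(B)=\prod_{k=1}^d\log_2(2r_k).$$
In dimension $0$ we set $|B|=L(B)=1$. Positive constants $c,C$ may depend on $d$, $\beta$ and the family, but not on the member, the box or $\lambda$.

### Previous results

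Tsirelson [II, Theorem 1.5] proved that every uniformly splittable family satisfies
$$\Lambda_B(\lambda)\le C|B|\lambda^2\quad\text{if } C|\lambda|\log^d|B|\le1\text{ and width }B\ge C.\tag{1}$$
For a stationary splittable field he proved [III, Theorem 1.1] that, for some $\sigma\ge0$,
$$\frac{\Lambda_B(\lambda)}{|B|\lambda^2}\to\frac{\sigma^2}2\tag{2}$$
as width $B\to\infty$ and $\lambda\log^d|B|\to0$. Letting $\lambda\to0$ first shows that $\operatorname{Var}X(B)/|B|\to\sigma^2$.

For $d=1$, [I, Section 3a] gives a quantitative version, whose relative error near the end of the range is of order $(|\lambda|\log|B|)^{1/3}$. The sequels [IV, V] treat test functions, under a different definition of splittability, and the zeros of the Gaussian entire function. They keep the same logarithmic restriction.

I know of no improvement of the range in (1) or (2), and of no answer to the question that ends [II, Section 1]: "This logarithmic gap between moderate and large deviations, is it a phenomenon or a drawback of my approach?"

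### New results

**Theorem 1.** *For every uniformly splittable family on $\mathbb R^d$, $d\ge1$, there is $C$ such that, for every member, every admissible box $B$, and every $\lambda$ with $C|\lambda|L(B)\le1$,*

(a) $\ \Lambda_B(\lambda)\le C|B|\lambda^2$;

(b) $\ \bigl|\Lambda_B(\lambda)-\tfrac12\lambda^2\operatorname{Var}X(B)\bigr|\le C|B|\lambda^2\bigl(|\lambda|L(B)+|\lambda|^{1/d}\bigr)$.

Part (a) contains (1), since $L(B)\le C\log^d|B|$ for boxes of width at least $2$. The two ranges are comparable for cubes, and the new one is larger for very elongated boxes. For example, a box of size $r\times\log r\times\dots\times\log r$ has $L(B)\asymp\log r\,(\log\log r)^{d-1}$ in place of $\log^dr$. Part (b) identifies the leading term without assuming stationarity. For $d=1$ it improves the exponent $1/3$ above to $1$.

**Corollary 2.** *Under the same hypothesis, for admissible $B$ and $x>0$,*
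$$\mathbb P(|X(B)|\ge x)\le2\exp\Bigl(-c\min\Bigl\{\frac{x^2}{|B|},\frac x{L(B)}\Bigr\}\Bigr).\tag{3}$$
*If $X$ is stationary and width $B\to\infty$, then (2) holds whenever $\lambda L(B)\to0$. If also $\sigma>0$, then*
$$\log\mathbb P(X(B)\ge x)\sim-\frac{x^2}{2\sigma^2|B|}\tag{4}$$
*whenever $x/\sqrt{|B|}\to\infty$ and $xL(B)/|B|\to0$.*

To measure the gain from lighter leaks, put
$$L_\beta(B)=\int_{\prod_k[0,\log_2(2r_k)]}\bigl(1+\max_ku_k\bigr)^{-\beta}\,du .$$
Then $L_0=L$, and $L_\beta\ge2^{-\beta}$ on admissible boxes. For large cubes of side $r$, $L_\beta$ has order $\log^{d-\beta}r$ if $\beta<d$, and order $\log\log r$ if $\beta=d$. If $\beta>d$, it is bounded over all boxes.

**Theorem 3.** *Suppose the splits of a uniformly splittable family can be chosen so that the leaks are uniformly $\beta$-splittable. Then there is $C$ such that, for admissible $B$ and $0<C|\lambda|L_\beta(B)\le1$, we have $\Lambda_B(\lambda)\le C|B|\lambda^2$ and*
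$$\bigl|\Lambda_B(\lambda)-\tfrac12\lambda^2\operatorname{Var}X(B)\bigr|\le C|B|\lambda^2\Bigl(|\lambda|L_\beta(B)+|\lambda|^{1/d}\log\frac1{|\lambda|}\Bigr).$$
*Corollary 2 holds with $L_\beta$ in place of $L$.*

The next theorem shows that these ranges are optimal.

**Theorem 4.** *Let $d\ge1$. The fields below are stationary and have $\sigma>0$.*

(a) *There is a splittable field such that, for all boxes of width at least $2$ and volume at least $C$,*
$$\mathbb P(X(B)\ge x)\ge\tfrac14e^{-Cx/L(B)}\qquad\text{for all }x\ge|B|/L(B).$$
*In particular, $\Lambda_B(\lambda)=\infty$ for $\lambda>C/L(B)$.*

(b) *For each $\beta\in[0,d]$ there are a $\beta$-splittable field and $c>0$ with the following property. If width $B\to\infty$, $\lambda\to0^+$ and $\lambda L_\beta(B)\to\kappa\in(0,\infty]$, then*
$$\liminf\frac{\Lambda_B(\lambda)}{|B|\lambda^2}\ge\frac{\sigma^2}{2(1-c\kappa)_+}.\tag{5}$$
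*The right side is read as $+\infty$ when $c\kappa\ge1$.*

(c) *For $\beta=0$ there is a splittable field $X(B)=\int_BX_w\,dw$, with $|X_w|\le C$, which satisfies (5) for all $\kappa\in(0,\infty)$. Along any sequence of boxes with width tending to infinity, there are arbitrarily small constants $y>0$ such that (4) fails for this field at $x=y|B|/L(B)$.*

So the gap is a phenomenon, in every dimension and even for bounded fields. The condition $\lambda L(B)\to0$ in Corollary 2 cannot be relaxed to $|\lambda|L(B)\le\varepsilon$, and the term $|\lambda|L(B)$ in Theorem 1(b) has the right order. The gap closes for all $\beta$-splittable fields if and only if $\beta>d$. I do not claim that the term $|\lambda|^{1/d}$ is optimal for $d\ge2$.

The upper bounds build on Tsirelson's idea of halving the longest side and applying Hölder's inequality [I, II]. The examples are split by resampling white noise in a half-space, as in [V].

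## 2. Halving a box

We use $\mathbb EZ^2\le2\|Z\|^2$ and the following consequence of the exponential series [II, Lemma 1.8]:
$$\log\mathbb Ee^{\lambda Z}\le\lambda^2\|Z\|^2\qquad\text{if }\mathbb EZ=0\text{ and }|\lambda|\,\|Z\|\le1.\tag{6}$$

When a box $D$ is cut into $D^-$ and $D^+$, with cross-section $D'$, the corresponding split and leak satisfy
$$X^-(D^-)+X^+(D^+)=X^0(D)+Y(D').\tag{7}$$

The first lemma is a version of [II, Lemma 2.12].

**Lemma 5.** *For a uniformly $\beta$-splittable family and any $A>0$, the norms $\|X(B)\|_\beta$ are bounded over all members and all boxes with sides at most $A$.*

*Proof.* We use induction on $d$, the case $d=0$ being the definition. Conditioning (7) on $X^-$ and applying Jensen's inequality gives
$$\|X(D^-)\|_\beta\le\|X(D)\|_\beta+\|Y(D')\|_\beta .$$
The box $B$ lies in a box $B^*$ which has the same lower corner and is tiled by boundedly many translates of $B_0$. So $\|X(B^*)\|_\beta$ is bounded. We pass from $B^*$ to $B$ by at most $d$ cuts, and the induction hypothesis bounds each leak term. ∎

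### The generations

Let $B$ be admissible and write $v=|B|$. Halve its longest side, breaking ties by the lowest index, and repeat this in all the pieces. Stop at the first generation $J$ in which all sides are less than $2$.

Generation $j$ consists of $2^j$ admissible boxes, all translates of one another. Let $v_j=2^{-j}v$ be their volume, $\rho_j$ their longest side, and $L_j$ their value of $L$. For $j<J$ the cross-section of the next cut has volume $v_j/\rho_j$; let $L_j'$ be its value of $L$.

Halving a side lowers one factor of $L$ by exactly $1$, so $L_j-L_{j+1}=L_j'$. Also $\rho_j\ge v_j^{1/d}$. Hence, for $m\le J$,
$$\sum_{j<m}L_j'\le L(B),\qquad\sum_{j<m}\rho_j^{-1/2}\le\frac{v_m^{-1/(2d)}}{2^{1/(2d)}-1}\le3d\,v_m^{-1/(2d)}.\tag{8}$$

### The chain inequality

For $t>0$ put $F_Z(t)=t\log\mathbb Ee^{Z/t}$. This is nonincreasing in $t$, nonnegative for centered $Z$, and additive over independent variables. Hölder's inequality reads
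$$F_{Z+Z'}(t+s)\le F_Z(t)+F_{Z'}(s).$$
Let $G_j(t)=\sum_DF_{X(D)}(t)$, the sum being over generation $j$. In particular, $G_0(t)=t\Lambda_B(1/t)$.

Suppose that numbers $s_j,\delta_j>0$, for $j<m$, satisfy
$$F_{\pm Y(D')}(s_j)\le\delta_jv_j\quad\text{for every box }D\text{ of generation }j.\tag{9}$$
Applying Hölder's inequality to (7) in both directions gives
$$G_j(t+s_j)\le G_{j+1}(t)+\delta_jv,\qquad G_{j+1}(t+s_j)\le G_j(t)+\delta_jv .$$
Put $s=\sum_{j<m}s_j$ and $\delta=\sum_{j<m}\delta_j$. Iterating, we obtain
$$G_m(t+s)-\delta v\le G_0(t)\le G_m(t-s)+\delta v\qquad(t>s).\tag{10}$$

### Proof of Theorem 1(a)

We use induction on $d$, starting from (6) in dimension $0$. Replacing $X$ by $-X$ if necessary, we take $\lambda=1/t>0$, here and in Sections 3 and 4.

The induction hypothesis gives $C_1$ such that $F_{\pm Y(D')}(u)\le C_1|D'|/u$ for $u\ge C_1L(D')$. Therefore (9) holds with
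$$s_j=C_1L_j'+\frac{t}{12d\sqrt{\rho_j}},\qquad\delta_j=\frac{12dC_1}{t\sqrt{\rho_j}}.\tag{11}$$
By (8), for any $m\le J$,
$$s\le C_1L(B)+\frac t4\,v_m^{-1/(2d)},\qquad\delta\le\frac Ct\,v_m^{-1/(2d)}.\tag{12}$$
In particular, $s\le t/2$ if $t\ge4C_1L(B)$.

Take $m=J$. Lemma 5 and (6) give $G_J(t/2)\le C2^J/t\le Cv/t$ for $t\ge C$. Now (10) gives $G_0(t)\le Cv/t$ for $t\ge CL(B)$. ∎

## 3. The quadratic approximation

An admissible box satisfies $L(D)\le2^d\sqrt{|D|}$. Apply Theorem 1(a) with $\lambda=\pm c/\sqrt{|D|}$, and then Jensen's inequality. Doing the same for the leaks, we find $K\ge1$ such that
$$\|X(D)\|\le K\sqrt{|D|},\qquad\|Y(D')\|\le K\sqrt{|D'|}\tag{13}$$
for all admissible $D$ and $D'$.

Let $V_j=\sum_D\operatorname{Var}X(D)$, summed over generation $j$. By (7), (13) and Cauchy–Schwarz, $|V_j-V_{j+1}|\le Cv\rho_j^{-1/2}$. Hence
$$V_m\le Cv,\qquad|V_0-V_m|\le Cv\,v_m^{-1/(2d)}.\tag{14}$$

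**Lemma 6.** *If $m\le J$ and $u\ge16K\sqrt{v_m}$, then*
$$\Bigl|G_m(u)-\frac{V_m}{2u}\Bigr|\le\frac{Cv}u\Bigl(\frac{L_m}u+u^{-1/d}\Bigr).$$

*Proof.* Put $\Delta_D=\Lambda_D(1/u)-\operatorname{Var}X(D)/(2u^2)$ and $z_j=1/(8K\sqrt{v_j})$. Note that $1/u\le z_j/2$ for $j\ge m$.

Let $D$ be in generation $j$, where $m\le j<J$. Write $S=X^0(D)$ and $Y=Y(D')$. For complex $|z|\le z_j$ and $\theta\in[0,1]$, (13) gives $|z|\,\|S+\theta Y\|\le1/4$. Hence
$$|\mathbb Ee^{z(S+\theta Y)}-1|\le2^{1/4}-1<\tfrac12 .$$
Differentiating in $\theta$ and using Cauchy–Schwarz gives
$$|\mathbb Ee^{z(S+Y)}-\mathbb Ee^{zS}|\le2|z|\,\|Y\|\le\tfrac14\rho_j^{-1/2}.$$
The principal logarithm is $2$-Lipschitz on the disc of radius $1/2$ about $1$. So
$$\varphi(z)=\log\mathbb Ee^{zS}-\log\mathbb Ee^{z(S+Y)}$$
is analytic and bounded by $\frac12\rho_j^{-1/2}$ for $|z|\le z_j$.

By (7), $\Delta_D-\Delta_{D^-}-\Delta_{D^+}$ is the sum of the terms of degree at least $3$ in the Taylor series of $\varphi$, evaluated at $1/u$. Cauchy's estimates give
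$$|\Delta_D-\Delta_{D^-}-\Delta_{D^+}|\le\rho_j^{-1/2}(uz_j)^{-3}\le Cu^{-3}v_j\sqrt{v_j/\rho_j}.$$
In generation $J$ we have $v_J<2^d$, and the same estimates applied to $\log\mathbb Ee^{zX(D)}$ give $|\Delta_D|\le Cu^{-3}v_J$. Summing over generations,
$$\sum_{D\text{ in generation }m}|\Delta_D|\le\frac{Cv}{u^3}\Bigl(1+\sum_{j=m}^{J-1}\sqrt{v_j/\rho_j}\Bigr).$$

If $d=1$, the bracket equals $1+J-m\le L_m$. If $d\ge2$, then $v_j/\rho_j\le v_j^{1-1/d}$, so the bracket is at most $Cv_m^{(d-1)/(2d)}\le Cu^{1-1/d}$. Multiplying by $u$ proves the lemma. ∎

### Proof of Theorem 1(b)

Let $t$ exceed a sufficiently large constant, and let $m$ be the least index with $32K\sqrt{v_m}\le t$. It exists because $v_J<2^d$. If $m>0$, minimality gives
$$v_m^{-1/(2d)}\le Ct^{-1/d}.\tag{15}$$
If $m=0$, then $s=\delta=0$ and $V_m=V_0$, and (15) is not needed.

Take any numbers satisfying (9) with $s\le t/2$. Apply Lemma 6 at $u=t\pm s$, and use (10), (14) and (15). This gives
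$$\Bigl|G_0(t)-\frac{V_0}{2t}\Bigr|\le\frac{Cv}t\Bigl(\frac{s+L_m}t+t^{-1/d}\Bigr)+\delta v.\tag{16}$$

For $t\ge CL(B)$ use the choice (11). We saw that $s\le t/2$. By (12) and (15), also $s\le CL(B)+Ct^{1-1/d}$ and $\delta\le Ct^{-1-1/d}$. Since $L_m\le L(B)$, dividing (16) by $t$ proves the claim. ∎

### Proof of Corollary 2

For (3), apply Chernoff's bound to $\pm X(B)$ with $\lambda=\min\{x/(2C|B|),\,1/(CL(B))\}$. The extension of (2) follows from Theorem 1(b) and $\operatorname{Var}X(B)/|B|\to\sigma^2$. Applying it with $\lambda=\theta x/|B|$ gives
$$\frac{|B|}{x^2}\,\Lambda_B\Bigl(\frac{\theta x}{|B|}\Bigr)\to\frac{\sigma^2\theta^2}2\qquad(\theta\in\mathbb R).$$
The Gärtner–Ellis theorem [DZ, Theorem 2.3.6], for $X(B)/x$ at speed $x^2/|B|$, now gives (4). ∎

## 4. Lighter leaks

**Lemma 7.** *For a uniformly $\beta$-splittable family in dimension $d\ge0$ there is $C$ such that, for all admissible $B$ and all $y\ge1$,*
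$$F_{\pm X(B)}\Bigl(\frac{CL(B)}{\log^\beta(e+y)}\Bigr)\le Cy|B| .$$

*Proof.* Put $\eta=\log^{-\beta}(e+y)\le1$. Considering $u\le y$ and $u>y$ separately shows that $u/\eta\le y/\eta+p(u)$ for all $u\ge0$. So $\|Z\|_\beta\le A$ implies
$$F_{\pm Z}(A\eta)\le A\eta\,(y/\eta+\log2)\le2Ay .$$
This proves the case $d=0$. For $d\ge1$, together with Lemma 5, it gives a constant $A$ with $G_J(A\eta)\le2Ayv$.

By induction, (9) holds with $s_j=C\eta L_j'$ and $\delta_j=Cy/\rho_j$. Taking $m=J$, we get from (8) that $s\le C\eta L(B)$ and $\delta\le Cy$. Apply (10) at $t=s+A\eta$, to both $X$ and $-X$. ∎

### Proof of Theorem 3

Let $t\ge CL_\beta(B)$ with $C$ large, and choose $m$ as in the proof of Theorem 1(b). We divide the generations $j<m$ into two groups.

*Generations with $v_j\le t^{4d}$.* Keep the choice (11). Here $L_j\le(1+\log_2v_j)^d\le C\log^dt$, and the $L_j'$ telescope. By (8) and (15), these generations contribute at most $C\log^dt+Ct^{1-1/d}$ to $s$, and at most $Ct^{-1-1/d}$ to $\delta$.

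*Generations with $v_j>t^{4d}$.* Apply Lemma 7 to the leaks with $y=\sqrt{\rho_j}$. Then (9) holds with
$$s_j=CL_j'\,(2+\log_2\rho_j)^{-\beta},\qquad\delta_j=C\rho_j^{-1/2}.$$
Since $\rho_j\ge v_j^{1/d}$, these $\delta_j$ sum to at most $Ct^{-2}$.

Halving a box $D$ of generation $j$ removes a slab of volume $L_j'$ from the domain of the integral defining $L_\beta(D)$. On this slab, $1+\max_k u_k\le2+\log_2\rho_j$. Thus $s_j\le C\,(L_\beta(D)-L_\beta(D^-))$, and these $s_j$ sum to at most $CL_\beta(B)$.

Altogether,
$$s\le C\bigl(L_\beta(B)+\log^dt+t^{1-1/d}\bigr),\qquad\delta\le Ct^{-1-1/d}.$$
Since $L_\beta\ge2^{-\beta}$, we have $s\le t/2$ once $t/L_\beta(B)$ is large enough. Also $v_m\le t^2$, so $L_m\le C\log^dt$.

The two-sided estimate now follows from (16), because $t^{-1}\log^dt\le Ct^{-1/d}\log t$. The upper bound follows because $V_0\le Cv$. The proof of Corollary 2 applies unchanged. ∎

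## 5. Construction of the examples

### A criterion for splittability

Let $W$ be Gaussian white noise on $\mathbb R^d\times\mathcal M$, where $\mathcal M$ is a standard $\sigma$-finite measure space. Let $\alpha$ range over a $\sigma$-finite measure space with measure $\nu$. Suppose we are given, measurably in $\alpha$, a box $R_\alpha$ and an integrable random *mass* $m_\alpha=m_\alpha(W)$ which depends only on the noise over $R_\alpha$. Integrals in $\alpha$ are taken in $L^1(\mathbb P)$.

Suppose that, for every unit cube $Q$,
$$\Bigl\|\int_{R_\alpha\cap Q\ne\emptyset}|m_\alpha|\,d\nu\Bigr\|_\beta\le A.\tag{17}$$
We then call
$$X(B)=\int(m_\alpha-\mathbb Em_\alpha)\,\frac{|B\cap R_\alpha|}{|R_\alpha|}\,d\nu\tag{18}$$
a *block field with constant $A$*.

**Lemma 8.** *Every family of block fields with a common constant is uniformly $\beta$-splittable.*

*Proof.* Condition 1 holds because $\|X(Q)\|_\beta\le2A$ for unit cubes.

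For condition 2 consider the hyperplane $\{x_1=r\}$; the others are treated identically. Let $W'$ be an independent copy of $W$. Let $W^-$ equal $W$ to the left of the hyperplane and $W'$ to the right. Let $W^+$ equal $W'$ to the left and $W$ to the right. Then $W^-$ and $W^+$ are independent white noises, so evaluating (18) at $W,W^-,W^+$ gives a split.

Write $R_\alpha=I_\alpha\times R_\alpha'$. Let $\theta_\alpha^-$ and $\theta_\alpha^+$ be the fractions of $I_\alpha$ lying in $[a,r]$ and $[r,b]$. The leak is
$$Y(B')=\int m_\alpha'\,\frac{|B'\cap R_\alpha'|}{|R_\alpha'|}\,d\nu,$$
where
$$m_\alpha'=\theta_\alpha^-m_\alpha(W^-)+\theta_\alpha^+m_\alpha(W^+)-(\theta_\alpha^-+\theta_\alpha^+)\,m_\alpha(W).$$
The mass $m_\alpha'$ is centered, and it vanishes unless $r$ is an interior point of $I_\alpha$.

The pair $(W,W')$ is a white noise on $\mathbb R^{d-1}\times(\mathbb R\times\mathcal M\times\{0,1\})$, and $m_\alpha'$ depends only on this noise over $R_\alpha'$. If $r\in I_\alpha$ and $R_\alpha'$ meets a unit cube $Q'$, then $R_\alpha$ meets $[r,r+1]\times Q'$. So $Y$ is a block field with constant $3A$. When $d=1$, this says that $Y$ is a centered variable with $\|Y\|_\beta\le3A$. Induction on $d$ completes the proof. ∎

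### The fields

From now on $W$ is white noise on $\mathbb R^d$. For $n\in\{0,1,2,\dots\}^d$ put
$$|n|=n_1+\dots+n_d,\qquad R_n=\prod_k[0,2^{n_k}],\qquad\tau_n=1+|n| .$$
The *blocks of scale $n$* are the boxes $R=w+R_n$ with $w\in\mathbb R^d$. On them we take $d\nu=2^{-|n|}dw$. The variable $Z_R=W(R)/\sqrt{|R|}$ is standard normal.

Let $g$ be the inverse function of $p$. Since $g(u)\le u$ and $e+u\le(e+g(u))^{1+\beta}$, we have
$$\frac u{\log^\beta(e+u)}\le g(u)\le\frac{(1+\beta)^\beta\,u}{\log^\beta(e+u)}.\tag{19}$$

Fix caps $h_n\in(0,\infty]$. A block $R$ of scale $n$ receives the mass
$$m_R=\psi_n(Z_R),\qquad\psi_n(z)=\min\{g(z^2),\,h_n2^{|n|}\}\;\mathbf 1\{z\ge2\tau_n\}.$$
Each $\psi_n$ is nonnegative and nondecreasing, and $\mathbb Em_R\le1$. Let $X$ be given by (18).

The idea of the construction is as follows. A drift of the noise throughout $B$ creates mass at about $L(B)$ scales at once. On the other hand, blocks of very different scales are almost orthogonal, so the total mass of the blocks near one point keeps a light tail.

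**Lemma 9.** *For every choice of caps, $X$ is stationary and $\beta$-splittable.*

*Proof.* We check (17). The blocks of one scale that meet a unit cube have $\nu$-measure $\prod_k(1+2^{-n_k})\le2^d$. So the integral in (17) is at most $2^d$ times an average of sums containing one block of each scale. By convexity of the norm, it suffices to bound these sums uniformly.

Fix one block of each scale $n$, with normal variable $Z_n$ and mass $y_n=\psi_n(Z_n)$. Then
$$0\le\operatorname{Cov}(Z_n,Z_{n'})\le\prod_k2^{-|n_k-n_k'|/2}.$$
The row sums of the covariance matrix are at most $6^d$, and so is its operator norm.

Put $H=\sum_n(Z_n-\tau_n)_+^2$. We have $\mathbb EH\le\sum_ne^{-\tau_n^2/2}\le C$. The square root of each finite partial sum of $H$ is a $6^{d/2}$-Lipschitz function of a standard Gaussian vector. Gaussian concentration [BLM, Theorem 5.6] states that an $A$-Lipschitz function $f$ of such a vector satisfies $\mathbb P(f\ge\mathbb Ef+u)\le e^{-u^2/(2A^2)}$. With monotone convergence, this gives $\mathbb Ee^{cH}\le2$ for some $c=c(d)>0$.

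Take weights $\gamma_n$ proportional to $(1+|n|)^{-d-1}$, with sum $1$. Convexity of $p$ gives
$$p\Bigl(\sum_ny_n\Bigr)\le\sum_n\gamma_n\,p(y_n/\gamma_n)=\sum_ny_n\log^\beta(e+y_n/\gamma_n).$$
If $y_n>0$, then $Z_n\ge2\tau_n$. In that case $1/\gamma_n\le CZ_n^{d+1}$ and $y_n\le g(Z_n^2)\le Z_n^2$. By (19), the $n$th term on the right is at most $CZ_n^2\le4C(Z_n-\tau_n)^2$.

Hence $p(\sum_ny_n)\le CH$. Since $p(y/A)\le p(y)/A$ for $A\ge1$, it follows that $\|\sum_ny_n\|_\beta\le C$. This proves (17), and Lemma 8 applies.

Stationarity is clear from the construction. The measurability condition holds because $X(B)$ depends continuously on $B$ in $L^1$. ∎

### Association and variance

A family of random variables is *associated* if any two nondecreasing functions of finitely many of them have nonnegative covariance, whenever it exists. Jointly Gaussian variables with nonnegative covariances are associated [P]. Association is preserved by nondecreasing maps and by limits in distribution [EPW].

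Consequently, the variables $W(D)$, the masses $m_R$, and the variables
$$\xi_D=\int_{R\subset D}(m_R-\mathbb Em_R)\,d\nu,$$
where $D$ ranges over boxes, together form an associated family.

**Lemma 10.** *As width $B\to\infty$, both $\operatorname{Var}X(B)/|B|$ and $\operatorname{Var}\xi_B/|B|$ tend to the same limit $\sigma^2\in(0,\infty)$.*

*Proof.* Put $\Gamma_{n,n'}(u)=2^{-|n|-|n'|}\operatorname{Cov}(m_{R_n},m_{u+R_{n'}})\ge0$, and define
$$\sigma^2=\sum_{n,n'}\int\Gamma_{n,n'}(u)\,du .$$
This is positive, because $\Gamma_{0,0}$ is continuous and positive at $0$.

Each of the two normalized variances has the form
$$\sum_{n,n'}\int\Gamma_{n,n'}(u)\Bigl(\frac1{|B|}\int f(w+R_n)\,f(w+u+R_{n'})\,dw\Bigr)du,$$
with $f(R)=|B\cap R|/|R|$ or $f(R)=\mathbf 1\{R\subset B\}$. In both cases the inner bracket lies in $[0,1]$ and tends to $1$. By Fatou's lemma both expressions tend to $\sigma^2$. This limit is finite by (13). ∎

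## 6. Proof of Theorem 4

Write $v=|B|$ and $L=L(B)$.

### Part (a)

Take $\beta=0$ and $h_n=\infty$, so that $\psi_n(z)=z^2\,\mathbf 1\{z\ge2\tau_n\}$. Considering $z\ge0$ and $z<0$ separately gives
$$\psi_n(z+a)-\psi_n(z)\ge a^2/4\qquad\text{if }a\ge4\tau_n\text{ and }z\ge-a/2.\tag{20}$$

Let $M_k=\lfloor\log_2r_k\rfloor-1\ge0$. Select the blocks $R\subset B$ whose scale satisfies $\lfloor M_k/2\rfloor\le n_k\le M_k$ for all $k$. There are at least $3^{-d}L$ such scales. For each of them, the allowed translations have volume at least $2^{-d}v$. So the measure $d\pi=|R|\,d\nu$ on the selected blocks has total mass at least $6^{-d}Lv$. Every selected block has $|R|\ge c\sqrt v$ and $\tau_n\le1+\log_2v$.

Given $x\ge v/L$, define $\mu>0$ by
$$\mu^2=\frac{16\cdot6^d\,x}{Lv}\ge\frac1{L^2}.$$
Add the drift $\mu\mathbf 1_B$ to $W$. No mass decreases. For a selected block, $Z_R$ increases by
$$a_R=\mu\sqrt{|R|}\ge\frac{c\,v^{1/4}}{(1+\log_2v)^d}.$$
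If $v$ is large enough, then $a_R\ge4\tau_n$ and $\mathbb P(Z_R<-a_R/2)\le1/8$ for all selected blocks.

By Markov's inequality, with probability at least $3/4$ the blocks with $Z_R\ge-a_R/2$ carry at least half of $\pi$. On this event, (20) shows that the drift increases $X(B)$ by at least
$$\frac{\mu^2}4\cdot\frac12\cdot6^{-d}Lv=2x .$$
Also, by Chebyshev's inequality, $\mathbb P(X(B)<-x)\le Cv/x^2\le CL^2/v\le1/4$ for large $v$. So after the drift is added, $X(B)\ge x$ with probability at least $1/2$.

The law of the drifted noise has density $\exp(\mu W(B)-\mu^2v/2)$, whose second moment is $e^{\mu^2v}$. By Cauchy–Schwarz,
$$\mathbb P(X(B)\ge x)\ge\tfrac14e^{-\mu^2v}=\tfrac14\exp(-16\cdot6^dx/L).$$
Multiplying by $e^{\lambda x}$ and letting $x\to\infty$ shows that $\Lambda_B(\lambda)=\infty$ for $\lambda>16\cdot6^d/L$. ∎

### Inequality (5), for parts (b) and (c)

For (b) take $h_n=\infty$. For (c) take $\beta=0$ and $h_n=\prod_k(1+n_k)^{-3/2}$. In case (c), $X$ has the density
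$$X_w=\int_{R\ni w}\frac{m_R-\mathbb Em_R}{|R|}\,d\nu .$$
The blocks of one scale containing $w$ have $\nu$-measure $1$, so $|X_w|\le\sum_nh_n<\infty$.

Fix $q\ge1$ and a power of two $\ell\ge2$, and put $\mu=q\lambda$. Limits and the word "eventually" refer to the given sequence of pairs $(B,\lambda)$, with $q$ and $\ell$ fixed.

**Step 1: a change of measure.** Tile $\mathbb R^d$ by cubes $Q$ of side $\ell$, and put $\xi=\sum_{Q\subset B}\xi_Q$. This is a sum of $(1+o(1))\,v/\ell^d$ independent, identically distributed, centered variables with an exponential moment.

Let $\mathbb P_\mu$ be the probability measure with density proportional to $e^{\mu\xi}$. Under $\mathbb P_\mu$ the noises in different tiles remain independent. With $\sigma_\ell^2=\operatorname{Var}\xi_Q/\ell^d$, Taylor expansion gives
$$\mathbb E_\mu\xi=(\sigma_\ell^2+o(1))\,\mu v,\qquad\log\mathbb Ee^{\mu\xi}=(\sigma_\ell^2+o(1))\,\mu^2v/2 .$$
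By Jensen's inequality,
$$\Lambda_B(\lambda)\ge\mathbb E_\mu[\lambda X(B)-\mu\xi]+\log\mathbb Ee^{\mu\xi}.$$
Therefore
$$\frac{\Lambda_B(\lambda)}{v\lambda^2}\ge\sigma_\ell^2\Bigl(q-\frac{q^2}2\Bigr)+o(1)+\frac{\mathbb E_\mu[X(B)-\xi]}{v\lambda}.\tag{21}$$

The difference $X(B)-\xi$ is an integral of $m_R-\mathbb Em_R$ with nonnegative weights. By association, $\mathbb E_\mu m_R\ge\mathbb Em_R$ for every block. So we may bound the last term from below by keeping only some of the blocks.

We keep the blocks $R\subset B$ whose scale lies in
$$\mathcal N=\{n:\ 4\ell\le2^{n_k}\le r_k/2\text{ for all }k,\ \ 2^{|n|}\ge\lambda^{-4}\}.$$
They lie in no tile, so they have weight $1$.

**Step 2: the gain from one kept block.** Keeping only the blocks of scale $0$ in $\xi_Q$, we get
$$\operatorname{Cov}(W(Q),\xi_Q)\ge(\ell-1)^d\,\mathbb E[Z\psi_0(Z)]>0,$$
where $Z$ is standard normal. For $Q\subset B$ we have $\mathbb E_\mu W(Q)=\mu\operatorname{Cov}(W(Q),\xi_Q)+o(\mu)$.

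Let $R$ be a kept block. The tiles inside $R$ cover volume at least $2^{-d}|R|$. For the other tiles, $\mathbb E_\mu W(R\cap Q)\ge0$ by association. So eventually, for all kept blocks,
$$\mathbb E_\mu Z_R\ge2a\mu\sqrt{|R|},\qquad a=4^{-d-1}\,\mathbb E[Z\psi_0(Z)].$$
The constant $a>0$ does not depend on $\ell$ or $q$.

For small $\mu$, Cauchy–Schwarz gives
$$\mathbb E_\mu W(R\cap Q)^2\le\sqrt3\,|R\cap Q|\,\bigl(\mathbb Ee^{2\mu\xi_Q}\bigr)^{1/2}\le2|R\cap Q| .$$
By independence of the tiles, $\operatorname{Var}_\mu Z_R\le2$.

For $n\in\mathcal N$ we have $\mu^2|R|\ge2^{|n|/2}$, and $|n|\to\infty$ uniformly on $\mathcal N$. So eventually $a\mu\sqrt{|R|}\ge2\tau_n$, and Chebyshev's inequality gives
$$\mathbb P_\mu\bigl(Z_R\ge a\mu\sqrt{|R|}\bigr)\ge\tfrac12 .$$
On this event, (19) shows that eventually
$$m_R\ge a^2\mu^2|R|\,(1+|n|)^{-\beta}.$$
The cap in case (c) does not interfere: there $h_n\ge L^{-3/2}$ on $\mathcal N$, while $\mu^2=O(L^{-2})$ because $\kappa<\infty$.

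The last lower bound tends to infinity uniformly on $\mathcal N$, while $\mathbb Em_R\le1$. So eventually
$$\mathbb E_\mu m_R-\mathbb Em_R\ge\tfrac14a^2\mu^2|R|\,(1+|n|)^{-\beta}.$$
The kept blocks of scale $n$ have $\nu$-measure at least $2^{-d}v/|R|$. Hence
$$\mathbb E_\mu[X(B)-\xi]\ge2^{-d-2}a^2\mu^2v\sum_{n\in\mathcal N}(1+|n|)^{-\beta}.\tag{22}$$

**Step 3: counting scales.** Put $M=8\log_2(1/\lambda)+2$. To each $u\in\prod_k[0,\log_2(2r_k)]$ with $\max_ku_k\ge M$, assign the scale
$$n_k=\log_2(4\ell)+\lfloor u_k/2\rfloor .$$
Since both the width and $M$ tend to infinity, eventually every such $n$ belongs to $\mathcal N$ and satisfies $1+|n|\le d\,(1+\max_ku_k)$. Each $n$ comes from a set of $u$ of volume at most $2^d$. Therefore
$$\sum_{n\in\mathcal N}(1+|n|)^{-\beta}\ge2^{-d}d^{-\beta}\bigl(L_\beta(B)-M^d\bigr).$$

**Step 4: conclusion.** We have $\lambda M^d\to0$. Combining Step 3 with (21) and (22) gives
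$$\liminf\frac{\Lambda_B(\lambda)}{v\lambda^2}\ge\sigma_\ell^2\Bigl(q-\frac{q^2}2\Bigr)+c_0\kappa q^2,$$
where $c_0>0$ does not depend on $\ell$, $q$ or $\kappa$. If $\kappa=\infty$, this proves (5).

Otherwise let $\ell\to\infty$, so that $\sigma_\ell\to\sigma$ by Lemma 10. With $c=2c_0/\sigma^2$, the lower bound becomes
$$\sigma^2\Bigl(q-(1-c\kappa)\frac{q^2}2\Bigr).$$
Take $q=1/(1-c\kappa)$ if $c\kappa<1$, and let $q\to\infty$ otherwise. This proves (5). ∎

### Failure of (4) in part (c)

Suppose that, along a sequence of boxes with width tending to infinity, (4) holds at $x=yv/L$ for every $y\in(0,\varepsilon]$, where $0<\varepsilon\le1$. Put
$$N=v/L^2\to\infty,\qquad T=X(B)L/v,\qquad\lambda=\kappa/L .$$
Then $\lambda X(B)=\kappa NT$ and $v\lambda^2=\kappa^2N$.

By (3), $\mathbb P(T\ge y)\le2e^{-c'\varepsilon Ny}$ for $y\ge\varepsilon$, with some $c'>0$. Fix $0<\kappa<c'\varepsilon/2$. Then $\mathbb E[e^{\kappa NT};\,T\ge\varepsilon]\to0$. The event $T<0$ contributes at most $1$ to $\mathbb Ee^{\kappa NT}$.

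Divide $[0,\varepsilon]$ into short intervals, use (4) at their positive left endpoints, and let the mesh tend to zero. This gives
$$\limsup\frac{\Lambda_B(\lambda)}N\le\sup_{y\ge0}\Bigl(\kappa y-\frac{y^2}{2\sigma^2}\Bigr)=\frac{\kappa^2\sigma^2}2 .$$
This contradicts (5), and the proof of Theorem 4 is complete. ∎
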